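# The order of a homotopy invariant without the stability hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Podkorytov proved that, in the stable range, the order of a homotopy invariant $f\colon[X,Y]\to U$ equals its degree with respect to the Curtis filtration. We characterize the order algebraically for every finite connected complex $X$ and every connected complex $Y$. It follows that order equals degree whenever $X$ is a suspension, with no condition on dimension, connectivity or fundamental group. We also settle Podkorytov's conjecture that a map is $r$-similar to the constant map if and only if it lifts to the classifying space of the $(r+1)$st lower central term of the loop group. The "if" part is always true. The "only if" part is true for suspensions and for $r\le2$, and is false in general for every $r\ge3$.

## 1. Introduction

### 1.1. Definitions

Unless stated otherwise, $X$ and $Y$ are connected pointed CW complexes, $X$ is finite, and maps and homotopies are pointed.

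An *ensemble* is a finite formal $\mathbb Z$-linear combination of elements of a set. Its *mass* is the sum of its coefficients. Functions are extended to ensembles linearly. An ensemble $\sum m_ia_i$ of maps $X\to Y$ is *$r$-null* ($r\ge0$) if $\sum m_i(a_i|_T)=0$ for every set $T\subset X$ of at most $r$ points. Composition with a fixed map, on either side, preserves this property.

Let $U$ be an abelian group. A function $f\colon[X,Y]\to U$ has *order* at most $r$ if $\sum m_if([a_i])=0$ for every $r$-null ensemble. By [1, (17.2)], this is equivalent to the definition by Cartesian powers of graphs.

A map $a$ is *$r$-similar* to $b$, written $a\sim_rb$, if $b-\sum m_ia_i$ is $r$-null for some integers $m_i$ and maps $a_i\simeq a$. By [6, Theorems 5.2, 7.3, 8.1], this defines an equivalence relation on $[X,Y]$. Moreover, $a\sim_rb$ holds as soon as $A-A'$ is $r$-null for two ensembles of mass 1 consisting of maps homotopic to $a$ and to $b$, respectively.

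A simplicial group is *free* if it has a set of elements, its *cells*, whose iterated degeneracies form a basis in each degree. It is *finite* if there are finitely many cells. A *model* of $Y$ is a free simplicial group $G$ with a homotopy equivalence $|\overline WG|\simeq Y$. We use the following standard facts [13, Ch. V], [14].

* Kan's loop group $\mathbb GS$ of a reduced simplicial set $S$ is a model of $|S|$, and $\mathbb G$ is left adjoint to $\overline W$.
* Finite complexes have finite models.
* If $H$ is a model of a complex $Z$ and $G'$ is any simplicial group, every class in $[Z,|\overline WG'|]$ is the class $[\phi]$ of a homomorphism $\phi\colon H\to G'$.

Let $\gamma_s$ denote the lower central series. The *Curtis filtration* is
$$C_s=C_s(X,Y)=\operatorname{im}\big([X,|\overline W\gamma_sG|]\to[X,Y]\big),\qquad s\ge1 .$$
It does not depend on the model $G$, because homomorphisms preserve $\gamma_s$.

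For a group $P$, let $I^s(P)$ be the $s$th power of the augmentation ideal of $\mathbb Z[P]$. Given subgroups $P=P_1\supset P_2\supset\cdots$, let $J_s(P_\bullet)\subset\mathbb Z[P]$ be spanned by the products
$$(t_1-1)\cdots(t_k-1),\qquad k\ge0,\quad t_i\in P_{s_i},\quad s_1+\dots+s_k\ge s .$$
A function $P\to U$ has *degree* at most $r$ with respect to $P_\bullet$ if it vanishes on $J_{r+1}(P_\bullet)$. For abelian $P$ this is the definition in [1].

### 1.2. Previous results

All of the following results are due to Podkorytov.

* Order equals degree in the stable case, where $Y$ is $(n-1)$-connected and $\dim X\le2n-2$ [1].
* Order equals degree for $Y=S^1$ [3] and for $X=S^1$ [7]. On $\pi_1Y$, $r$-similarity is congruence modulo $\gamma_{r+1}\pi_1Y$ [7].
* For simply connected $Y$, the order of the identity of $\pi_mY$ is bounded in terms of $m$ [2].
* Invariants of finite order distinguish maps to nilpotent spaces with finitely generated homotopy groups [4].
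* A variant of the invariants of order 1 has a homological description [5].
* All $(r+1)$-fold Whitehead products are $r$-similar to zero, even in a stronger sense [6, 8].

In [6, §1] he states the following.

**Lifting conjecture.** *A class $\alpha\in[X,Y]$ is $r$-similar to the constant map if and only if $\alpha\in C_{r+1}$.*

### 1.3. New results

Let $H$ be a finite model of $X$ with cells $h_j\in H_{n_j}$, and let $G$ be a model of $Y$. Evaluation on the cells gives an inclusion of sets
$$\operatorname{Hom}(H,G)\subset\Gamma:=\prod_jG_{n_j}.$$
The group $\Gamma$ is a finite product of free groups.

**Theorem A.** *For all $X$, $Y$ and $r$ the following hold.*

1. *If $\sum m_ia_i$ is $r$-null, there are $\phi_i\in\operatorname{Hom}(H,G)$ with $[\phi_i]=[a_i]$ and $\sum m_i\phi_i\in I^{r+1}(\Gamma)$.*
2. *One can assign to each $\phi\in\operatorname{Hom}(H,G)$ an ensemble $M\phi$ of mass 1, consisting of maps in the class $[\phi]$, so that $\sum m_iM\phi_i$ is $r$-null whenever $\sum m_i\phi_i\in I^{r+1}(\Gamma)$.*

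*Consequently, $\operatorname{ord}f\le r$ if and only if the function $\phi\mapsto f([\phi])$ vanishes on*
$$\mathbb Z[\operatorname{Hom}(H,G)]\cap I^{r+1}(\Gamma).$$
*Likewise, $\alpha\sim_r\beta$ if and only if some ensembles of mass 1, consisting of homomorphisms representing $\alpha$ and $\beta$ respectively, are congruent modulo $I^{r+1}(\Gamma)$.*

**Theorem B.** *Suppose that one of the following holds:*

* *(i) $X$ is the suspension of a finite complex, and $Y$ is arbitrary;*
* *(ii) $Y$ is $(n-1)$-connected and $\dim X\le2n-2$;*
* *(iii) $Y$ is an $(n-1)$-connected loop space and $\dim X\le2n-1$.*

*Then the $C_s$ are subgroups of the group $[X,Y]$, and for all $f,\alpha,\beta,r$,*
$$\operatorname{ord}f=\deg_Cf,\qquad\quad \alpha\sim_r\beta\iff\alpha^{-1}\beta\in C_{r+1}.$$

The equality of order and degree in case (ii) is the theorem of [1]; see Remark 5.1. Case (i) covers all homotopy groups of all connected complexes. Some hypothesis is necessary in Theorem B; see Remark 5.2.

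**Theorem C.**

1. *For all $X$, $Y$ and $r$, every element of $C_{r+1}$ is $r$-similar to the constant map.*
2. *The converse holds if $X$ is a homotopy retract of a finite suspension. It also holds for all $X$ if $r\le2$.*
3. *For every $s\ge2$ there is a map between finite 2-complexes that is $(2s-1)$-similar to the constant map and does not belong to $C_{s+2}$. Taking $s=r-1$ shows that the lifting conjecture is false for every $r\ge3$.*

### 1.4. Method and credit

The main work is Theorem A(2). From [1, §§15–16] we take the strategy of correcting a map at sparse sets of simplices, subdividing, and repeating. In [1] the target is replaced by the free simplicial group modelling $\Omega\Sigma Y$. That replacement and the connectivity of $I^2$ used there both require stability.

We work instead on the classifying space of $G$, where the powers $I^s$ with $s\ge2$ are acyclic in all degrees (Lemma 4.2). This space is not a group, so we make the corrections by gauge transformations (Lemma 4.4). Lemma 4.2 was suggested by work on polynomial functors on free groups [10, 12]. Other borrowings are marked below.

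## 2. Algebraic preliminaries

In $\mathbb Z[\Lambda\times\Lambda']=\mathbb Z[\Lambda]\otimes\mathbb Z[\Lambda']$ we have
$$I^s(\Lambda\times\Lambda')=\sum_{i+j=s}I^i(\Lambda)\otimes I^j(\Lambda').\tag{1}$$

A *word map* between groups is a pointwise product of homomorphisms and pointwise inverses of homomorphisms. Word maps preserve the identity element and are closed under composition. A map into a finite product is a word map if its coordinates are.

Fix $r$. Call a function $\Lambda\to\mathbb Z[\Lambda']$ *filtered* if its linear extension sends $I^s(\Lambda)$ into $I^s(\Lambda')$ for all $s\le r+1$.

**Lemma 2.1** (cf. [1, §9]). *Constant functions and word maps are filtered. Linear combinations, composites, pointwise tensor products and pointwise products of filtered functions are filtered.*

*Proof.* This is clear for constants, linear combinations and composites. Homomorphisms and inversion preserve all powers of the augmentation ideal. By (1), so does the multiplication $\Lambda\times\Lambda\to\Lambda$. The pointwise tensor product of $\varphi$ and $\psi$ is the diagonal homomorphism followed by $\varphi\otimes\psi$, which is filtered by (1). The assertions about pointwise products and word maps follow. ∎

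**Lemma 2.2** ([1, (6.1)]). *If $A\in\mathbb Z[\Lambda_1\times\dots\times\Lambda_l]$ projects to zero on every product of at most $r$ factors, then $A\in I^{r+1}$.*

*Proof.* Expand $\bigotimes_k(\mathbb Z\oplus I(\Lambda_k))$ into summands indexed by subsets $S\subset\{1,\dots,l\}$. The projection to the factors in $S$ detects the $S$-component. Thus $A$ has only components with $|S|>r$, and these lie in $I^{r+1}$. ∎

Let $F$ be a free group with abelianization $V$. By the Magnus–Witt theorem [16, Ch. VIII], the graded ring $\bigoplus I^s(F)/I^{s+1}(F)$ is the tensor ring $T(V)$, and $g\mapsto g-1$ identifies $\bigoplus\gamma_sF/\gamma_{s+1}F$ with the free Lie ring in $T(V)$. All these graded groups are free abelian. By (1), for a finite product $\Lambda$ of free groups we therefore have
$$\bigoplus_sI^s(\Lambda)/I^{s+1}(\Lambda)=\mathcal U\mathfrak m,\qquad\mathfrak m=\bigoplus_s\gamma_s\Lambda/\gamma_{s+1}\Lambda .\tag{2}$$
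Here $\mathcal U$ denotes the enveloping ring, and both $\mathfrak m$ and $\mathcal U\mathfrak m$ are free abelian. In particular, $g-1\in I^s(\Lambda)$ if and only if $g\in\gamma_s\Lambda$.

**Lemma 2.3.** *Let $N$ be a subgroup of a finite product $\Lambda$ of free groups, and put $N_s=N\cap\gamma_s\Lambda$.*

* *(a) $\mathbb Z[N]\cap I^s(\Lambda)=J_s(N_\bullet)$.*
* *(b) If $g\in\Lambda$ belongs to $\mathbb Z[N]+I^s(\Lambda)$, then $g\in N\cdot\gamma_s\Lambda$.*

Part (a) and its proof are from [1, (5.1)].

*Proof.* Put $J_s=J_s(N_\bullet)\subset I^s(\Lambda)$ and $\mathfrak l=\bigoplus N_s/N_{s+1}\subset\mathfrak m$. The map $g\mapsto g-1$ gives ring homomorphisms
$$\mathcal U\mathfrak l\to\bigoplus J_s/J_{s+1}\to\mathcal U\mathfrak m .$$
The first is onto by the definition of $J_s$.

By the Poincaré–Birkhoff–Witt theorem, the associated graded map of the composite is $\operatorname{Sym}\mathfrak l\to\operatorname{Sym}\mathfrak m$. This map is injective, because it is rationally injective and its source is torsion-free. Hence $\mathcal U\mathfrak l\to\mathcal U\mathfrak m$ is injective and $\mathcal U\mathfrak l\cap\mathfrak m=\mathfrak l$. So each map $J_s/J_{s+1}\to I^s/I^{s+1}$ is injective, which gives (a) by induction.

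Part (b) is trivial for $s=1$. Suppose it holds for $s$, and let $g\in\mathbb Z[N]+I^{s+1}$. After multiplying on the left by an element of $N$, we may assume $g\in\gamma_s\Lambda$. Then $g-1$ is congruent modulo $I^{s+1}$ to an element of $\mathbb Z[N]\cap I^s=J_s$. Its class therefore lies in $\mathcal U\mathfrak l\cap\mathfrak m=\mathfrak l$. Thus $g\in N_s\gamma_{s+1}\Lambda$. ∎

## 3. Proof of Theorem A(1)

The following use of diagonals comes from [1, (18.2)].

**Lemma 3.1.** *Let $S$ be a reduced simplicial set and let $\sum_{i=1}^km_ia_i$ be an $r$-null ensemble of maps $X\to|S|$. There are a simplicial subset $W\subset S^k$, with projections $p_i\colon W\to S$, and a map $a\colon X\to|W|$ such that:*

* *$a_i=|p_i|\circ a$ for all $i$;*
* *$\sum m_ip_i$ restricts to zero on every simplicial subset generated by at most $r$ simplices.*

*In particular, $\sum m_i|p_i|$ is $r$-null.*

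*Proof.* For $x\in X$, let $W_x\subset S^k$ consist of the tuples whose $i$th and $j$th entries agree whenever $a_i(x)=a_j(x)$. Put $W=\bigcup_xW_x$. Realization preserves finite limits in compactly generated spaces, so $a=(a_i)$ is a continuous map to $|W|$.

Given at most $r$ simplices of $W$, choose a set $T\subset X$ of at most $r$ points such that each of these simplices lies in some $W_x$ with $x\in T$. Partition the indices $i$ according to $a_i|_T$. In each class the coefficients sum to zero, and the maps $p_i$ agree on the given simplices. ∎

To prove A(1), we may assume $Y=|\overline WG|$. Apply the lemma to $S=\overline WG$. Let $\hat p_i\colon\mathbb GW\to G$ be adjoint to $p_i$, and let $h\colon H\to\mathbb GW$ represent $a$. Then $\phi_i=\hat p_ih$ represents $a_i$.

The elements $h(h_j)$ are words in finitely many generators $\bar w_1,\dots,\bar w_l$ of $\mathbb GW$, corresponding to simplices $w_1,\dots,w_l$ of $W$. Put
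$$t_i=(\hat p_i\bar w_1,\dots,\hat p_i\bar w_l)\in\Lambda:=\prod_{\nu=1}^lG_{\dim w_\nu-1}.$$
The $\nu$th coordinate of $t_i$ depends only on $p_i(w_\nu)$. By Lemmas 3.1 and 2.2, $\sum m_it_i\in I^{r+1}(\Lambda)$. The words $h(h_j)$ define a single word map $\Lambda\to\Gamma$ sending every $t_i$ to $\phi_i$. Lemma 2.1 completes the proof. ∎

## 4. Proof of Theorem A(2)

For $r=0$ we can take $M\phi$ to be any map in the class $[\phi]$. Assume $r\ge1$.

### 4.1. The universal bundle

Let $E=EG$ be the simplicial group with $E_n=G_n^{n+1}$, in which a monotone map $\theta\colon[k]\to[n]$ acts by
$$\theta^*(g_0,\dots,g_n)=(\theta^*g_{\theta(0)},\dots,\theta^*g_{\theta(k)}).$$
Let $B=BG$ be the diagonal of the nerve of $G$, so that $B_n=G_n^n$. The group $E$ acts simplicially on $B$ by
$$(g_0,\dots,g_n)\cdot(b_1,\dots,b_n)=(g_0b_1g_1^{-1},\dots,g_{n-1}b_ng_n^{-1}).\tag{3}$$

We regard each $B_n$ as a direct product of groups and denote its identity by $*$. The simplicial map $p\colon E\to B$, $p(g)=g\cdot*$, identifies $B$ with the quotient of $E$ by the diagonal right action of $G$. In each degree it has the section
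$$\sigma(b)=(b_1\cdots b_n,\ b_2\cdots b_n,\ \dots,\ b_n,\ 1).$$

The action, $p$, $\sigma$ and the simplicial operators of $B$ are word maps. So the groups $I^s(B_n)$ form a simplicial subgroup $I^s(B)\subset\mathbb Z[B]$, and $p\colon I^s(E)\to I^s(B)$ is onto.

**Lemma 4.1.** *For $n\ge1$ there is a word map $\operatorname{fill}\colon E_{n-1}^{n+1}\to E_n$ that sends every compatible family of faces $\partial\Delta^n\to E$ to a simplex with these faces.*

*Proof.* Let the faces be $e^0,\dots,e^n$, and label the components of $e^j$ by $[n]\setminus\{j\}$. For each $i$, the elements $e^j_i$ with $j\ne i$ form a horn in $G$. Moore's formula [15, Theorem 17.1] fills this horn by an element $g_i$, which is a fixed word in the images of the $e^j_i$ under simplicial operators. Take $(g_0,\dots,g_n)$. ∎

Thus $E$ is a contractible Kan complex. The map $p$ is a principal fibration, hence a Kan fibration, and $B$ is a reduced Kan complex [15, §§7, 18]. There is a natural weak equivalence $BG\to\overline WG$ [17]. Everything in this subsection holds for any simplicial group. From now on we use that $G$ is free.

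### 4.2. Acyclicity

**Lemma 4.2.** *For $s\ge2$, the simplicial abelian group $I^s(B)$ is acyclic.*

*Proof.* It is the diagonal of the bisimplicial group $(k,q)\mapsto I^s(G_q^k)$. By the Eilenberg–Zilber theorem, it suffices to show that $k\mapsto I^s(F^k)$ is acyclic for every free group $F$, where $F^\bullet$ is the nerve of $F$.

Put $V=F_{\rm ab}$. The associated graded of $\mathbb Z[F^\bullet]$ is the bar construction $k\mapsto T(V)^{\otimes k}$. Its homology is $\operatorname{Tor}^{T(V)}(\mathbb Z,\mathbb Z)$, which consists of $\mathbb Z$ in weight 0 and $V$ in weight 1. So $I^w(F^\bullet)/I^{w+1}(F^\bullet)$ is acyclic for $w\ge2$.

The quotient $\mathbb Z[F^\bullet]/I^2$ is $k\mapsto\mathbb Z\oplus V^k$. Its homology is $\mathbb Z$ in degree 0 and $V$ in degree 1. The projection from $\mathbb Z[F^\bullet]$ to this quotient is a homology isomorphism, since $H_1(F)=V$ and $H_k(F)=0$ for $k\ge2$. Hence $I^2(F^\bullet)$ is acyclic. Induction on $s$ finishes the proof. ∎

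**Lemma 4.3.** *Fix $n\ge1$ and put $Z^s=I^s(B_n)\cap\bigcap_{i=0}^n\ker d_i$. There is an additive map $\ell\colon Z^2\to\mathbb Z[E_n]$ such that*
$$p\ell=\mathrm{id},\qquad d_i\ell=0\ \text{ for all }i,\qquad\ell(Z^s)\subset I^s(E_n)\ \text{ for }2\le s\le r+1 .$$

*Proof.* Let $c\in Z^s$ with $s\ge2$. By Lemma 4.2, $c$ is the boundary of a normalized chain of $I^s(B)$. Normalization is exact, so this chain lifts to a normalized chain of $I^s(E)$. The boundary of the lift belongs to $I^s(E_n)$, projects to $c$, and has all faces zero.

The group $Z^s/Z^{s+1}$ embeds in $I^s(B_n)/I^{s+1}(B_n)$, so it is free abelian. The group $Z^{r+1}$ is also free abelian. Hence $Z^2$ has a basis containing a basis of each $Z^s$ with $2\le s\le r+1$. Lift each basis element as above, using the largest such $s$ for which it lies in $Z^s$. ∎

### 4.3. Extension operators

Let $L$ be a finite simplicial complex with totally ordered vertices, regarded as a simplicial set. We identify its simplices with their vertex sets. Write $E(L)$ and $B(L)$ for the sets of simplicial maps from $L$ to $E$ and to $B$. Then
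$$E(L)\subset E_L:=\prod_{x\in L}E_{\dim x},\qquad B(L)\subset B_L:=\prod_{x\in L}B_{\dim x}.$$
The group $E_L$ acts on $B_L$ coordinatewise, and its subgroup $E(L)$ preserves $B(L)$. For a simplex $x$ we have $E(x)=E_{\dim x}$. We also allow the empty face, with $E(\varnothing)=1$. Restricting an ensemble to the empty face gives its mass.

For $g\in E(x)$, define $\operatorname{ext}_xg\in E(L)$ as follows. On the faces of $x$ it is given by $g$. On the other vertices it is 1. On each remaining simplex, in order of increasing dimension, it is obtained by applying $\operatorname{fill}$ to the boundary.

The map $\operatorname{ext}_x\colon E(x)\to E_L$ is a word map. Induction on $\dim y$ gives
$$(\operatorname{ext}_xg)(y)=\big(\operatorname{ext}_{x\cap y}(g|_{x\cap y})\big)(y).\tag{4}$$
In particular, this value is 1 if $x\cap y=\varnothing$.

For $\xi\in\mathbb Z[E(x)]$ put (cf. [1, §13] and [8, §9])
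$$R_x\xi=\sum_{t\subset x}(-1)^{|x|-|t|}\operatorname{ext}_t(\xi|_t)\in\mathbb Z[E(L)].$$
The sum includes $t=\varnothing$. The operator $R_x$ is filtered as a map to $\mathbb Z[E_L]$. If $x\neq\varnothing$, its values have mass 0 and $R_x1=0$. It has two further properties.

* **(R1)** If a subcomplex $T$ misses a vertex $v$ of $x$, then $(R_x\xi)|_T=0$. Indeed, by (4), the terms $t$ and $t\cup\{v\}$ cancel on $T$ for each $t\not\ni v$.
* **(R2)** For $\xi\in\mathbb Z[E(y)]$ we have $\sum_{x\subset y}R_x(\xi|_x)=\operatorname{ext}_y\xi$. This is Möbius inversion.

### 4.4. Linearizing one simplex

**Lemma 4.4.** *There are filtered functions $\Xi\colon B_n\to\mathbb Z[E_n]$, for $n\ge0$, such that:*

* *every $\Xi(b)$ has mass 1, and $\Xi(*)=1$;*
* *$d_i\Xi(b)=\Xi(d_ib)$ for all $i$;*
* *the function $\lambda\colon B_n\to\mathbb Z[B_n]$, $\lambda(b)=\Xi(b)\cdot b$, vanishes on $I^2(B_n)$.*

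*Proof.* For $n=0$ put $\Xi(*)=1$. Also let $\Xi$ take the value 1 on the empty face. Suppose that $\Xi$ has been constructed in degrees below $n$. Using $L=\Delta^n$, put
$$\Xi'(b)=\sum_{x\subsetneq[n]}R_x\Xi(b|_x)\in\mathbb Z[E_n],\qquad\lambda'(b)=\Xi'(b)\cdot b .$$
Both functions are filtered by Lemma 2.1. Every $\Xi'(b)$ has mass 1, and $\Xi'(*)=1$.

By (R1) and (R2), $\Xi'(b)|_y=\Xi(b|_y)$ for every proper face $y$. Thus $d_i\lambda'=\lambda d_i$, which vanishes on $I^2(B_n)$ by induction. Therefore $\lambda'(I^2(B_n))\subset Z^2$.

Since $I(B_n)/I^2(B_n)$ is free abelian, there is an additive retraction $\pi\colon\mathbb Z[B_n]\to I^2(B_n)$ with $\pi(*)=0$. The additive map $\ell\lambda'\pi$ takes values in $I^2(E_n)$ and sends $I^s$ into $I^s$ for $2\le s\le r+1$. So it is filtered. Define
$$\Xi(b)=\Xi'(b)-(\ell\lambda'\pi)(b)\,\sigma(b)^{-1},$$
where the product is taken in the ring $\mathbb Z[E_n]$. This function is filtered by Lemma 2.1.

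The correction term has mass 0 and vanishes at $b=*$. Its faces are zero, because the $d_i$ are ring homomorphisms and $d_i\ell=0$. Finally, $\sigma(b)^{-1}\cdot b=*$, so
$$\Xi(b)\cdot b=\lambda'(b)-p\ell\lambda'\pi(b)=\lambda'(b-\pi b).$$
This vanishes on $I^2(B_n)$. ∎

### 4.5. Linearizing distant simplices independently

Let $L$ have a base vertex $v_0$. Call a set of nonempty simplices *sparse* if no two distinct members have equal or adjacent vertices. For $u\in B_L$ put
$$Q_x(u)=R_x\Xi(u(x)),\qquad\Phi(u)=\sum_{S\text{ sparse}}\ \prod_{x\in S}Q_x(u),\qquad D(u)=\Phi(u)\cdot u .$$
The products are taken in $\mathbb Z[E(L)]$ in some fixed order, and $S=\varnothing$ contributes 1. For a subcomplex $T$, let $\widehat T$ be the full subcomplex on the vertices of $T$.

**Lemma 4.5.** *The function $D\colon B_L\to\mathbb Z[B_L]$ is filtered. For $u\in B(L)$, the ensemble $D(u)$ lies in $\mathbb Z[B(L)]$, has mass 1, and has the following properties.*

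* *(a) $D(u)|_T$ depends only on $u|_{\widehat T}$.*
* *(b) If $T$ is the subcomplex generated by a sparse set $\{y_1,\dots,y_j\}$, then $D(u)|_T=\bigotimes_i\lambda(u(y_i))$.*
* *(c) If $u(x)=*$ for every simplex $x\ni v_0$, then $D(u)$ consists of maps homotopic to $u$ relative to $v_0$.*

*Proof.* The first assertions follow from Lemma 2.1 and the fact that each $Q_x(u)$ has mass 0. By (R1), $Q_x(u)|_T=0$ unless $x\in\widehat T$. This proves (a).

In (b), no edge joins two different $y_i$. So $\widehat T=T$ and $\mathbb Z[E(T)]=\bigotimes_i\mathbb Z[E(y_i)]$. Only faces of the $y_i$ contribute to $\Phi(u)|_T$. If $x\subset y_i$, then $Q_x(u)|_T$ lies in the $i$th tensor factor, by (4). A set of such faces is sparse exactly when it contains at most one face of each $y_i$. Hence
$$\Phi(u)|_T=\bigotimes_i\Big(1+\sum_{\varnothing\ne x\subset y_i}Q_x(u)|_{y_i}\Big)=\bigotimes_i\Xi(u(y_i)).$$
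The last equality is (R2), since $\Xi(u(x))=\Xi(u(y_i))|_x$. Acting on $u|_T$ gives (b).

In (c), $Q_x(u)=R_x1=0$ whenever $v_0\in x$. Thus $\Phi(u)$ is a combination of maps $g\colon L\to E$ with $g(v_0)=1$. Since $E$ is a contractible Kan complex, each such $g$ is homotopic to 1 relative to $v_0$. So $g\cdot u\simeq u$ relative to $v_0$. ∎

### 4.6. Subdivision and iteration

**Lemma 4.6.** *Let $K$ be a finite ordered complex with a base vertex. There are a subdivision $L$ and a function $M_K\colon B(K)\to\mathbb Z[B(L)]$ with the following properties.*

* *Each $M_K(u)$ has mass 1 and consists of maps whose realizations are pointed homotopic to $|u|$.*
* *Let $1\le k\le r$. Suppose that $A\in\mathbb Z[B(K)]\cap I^{r+1}(B_K)$ vanishes on every union of at most $k-1$ simplices. Then $M_KA$ lies in $I^{r+1}(B_L)$ and vanishes on every union of at most $k$ simplices.*

*Proof.* Put $m=\dim K$, and give $|K|$ the sup metric on barycentric coordinates. Choose a subdivision $L$ whose edges are shorter than $1/(r(m+1)^2)$. For a vertex $v$ of $L$, let $\rho(v)$ be a vertex of $K$ with the largest barycentric coordinate at $v$. That coordinate is at least $1/(m+1)$.

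Suppose that a connected subcomplex of $L$ has at most $r(m+1)$ vertices, and let $v$ be one of them. Any other vertex $v'$ of this subcomplex is at distance less than $1/(m+1)$ from $v$. So the coordinate of $\rho(v')$ at $v$ is positive. Hence $\rho$ sends the subcomplex into the simplex of $K$ that carries $v$.

In particular, $\rho\colon L\to K$ is simplicial and collapses the star of the base vertex to that vertex. Its realization is linearly homotopic to the identity. Order the vertices of $L$ so that $\rho$ is monotone, and put
$$M_K(u)=D(u\rho).$$
The first property follows from Lemma 4.5. The map $u\mapsto u\rho$ is the restriction of a word map $B_K\to B_L$, and $D$ is filtered. So $M_KA\in I^{r+1}(B_L)$.

Let $T$ be the union of distinct simplices $y_1,\dots,y_j$ of $L$, where $j\le k$. There are two cases.

*The $y_i$ form a sparse set.* By Lemma 4.5(b), the function $u\mapsto M_K(u)|_T$ is given by a word map $B_K\to\prod_iB_{\dim y_i}$ followed by $\lambda^{\otimes j}$. By (1), $\lambda^{\otimes j}$ kills $I^{j+1}$, because each summand of $I^{j+1}$ has a factor contained in $I^2$. Since $j\le r$, we get $(M_KA)|_T=0$.

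*The $y_i$ do not form a sparse set.* Then $\widehat T$ has at most $k-1$ components, each with at most $r(m+1)$ vertices. So $\rho(\widehat T)$ lies in a union $T'$ of at most $k-1$ simplices of $K$. By Lemma 4.5(a), $M_K(u)|_T$ depends only on $u|_{T'}$. Since $A|_{T'}=0$, we again get $(M_KA)|_T=0$. ∎

We can now prove A(2). Choose a finite ordered complex $K$ with $|K|\simeq X$. Since $BH$ is a Kan complex, the equivalence $|K|\simeq X\simeq|BH|$ is represented by a simplicial map $\kappa\colon K\to BH$. For $\phi\in\operatorname{Hom}(H,G)$, the map
$$u_\phi=B\phi\circ\kappa\in B(K)\tag{5}$$
represents $[\phi]$. Every element of $H_n$ is a word in degeneracies of cells. Therefore $\phi\mapsto u_\phi$ is the restriction of a word map $\Gamma\to B_K$.

Apply the operators of Lemma 4.6 to $u_\phi$ on $r$ successive subdivisions, realize, and compose with the fixed equivalences $X\to|K|$ and $|B|\to Y$. Call the result $M\phi$. It has mass 1 and consists of maps in the class $[\phi]$.

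Suppose that $\sum m_i\phi_i\in I^{r+1}(\Gamma)$. Then $\sum m_iu_{\phi_i}$ lies in $I^{r+1}(B_K)$. In particular it has mass 0, which means that it vanishes on the empty subcomplex. Lemma 4.6, applied with $k=1,\dots,r$, yields an ensemble that vanishes on every union of at most $r$ simplices. So $\sum m_iM\phi_i$ is $r$-null.

This proves A(2). The two consequences stated in Theorem A follow from A(1), A(2) and §1.1. ∎

## 5. Order equals degree

*Proof of Theorem B.* In case (i) put $n=1$. In all three cases there are a finite pointed simplicial set $K$ and a map $q\colon X\to X'=\Sigma|K|$ such that:

* $q^*\colon[X',Y]\to[X,Y]$ is a homomorphism;
* $q^*\colon[X',Z]\to[X,Z]$ is onto for every $(n-1)$-connected complex $Z$.

In case (i), take a homotopy equivalence of suspensions respecting the group structure. In cases (ii) and (iii), collapse the $(n-1)$-skeleton of $X$. The positive-dimensional cells of the quotient have dimensions between $n$ and $2n-1$. By the Freudenthal theorem, the quotient is therefore equivalent to a finite suspension. The stable group structure in (ii) and the loop structure in (iii) are natural in the source, and they agree with the suspension structure on $[X',Y]$.

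We may assume that $Y=|S|$, where $S$ has trivial $(n-1)$-skeleton. Take $G=\mathbb GS$. Then every $\overline W\gamma_sG$ also has trivial $(n-1)$-skeleton.

As a model of $X'$ take Milnor's free simplicial group $H=FK$. The set $N=\operatorname{Hom}(H,G)$ is the group of pointed simplicial maps $K\to G$, and is a subgroup of $\Gamma$. The subgroup $N_s=N\cap\gamma_s\Gamma$ consists of the pointed maps $K\to\gamma_sG$. The composite
$$\chi\colon N\to[|K|,|G|]=[X',Y]\to[X,Y]$$
is a homomorphism. By the second property of $q$, $\chi(N_s)=C_s$ for all $s$. In particular, the $C_s$ are subgroups.

Let $\sum m_ia_i$ be an $r$-null ensemble of maps $X\to Y$. The simplicial set $W$ of Lemma 3.1 has trivial $(n-1)$-skeleton, so $a\colon X\to|W|$ factors up to homotopy through $q$. Thus there is an $r$-null ensemble $\sum m_ia_i'$ on $X'$ with $a_i'q\simeq a_i$. By Theorem A(1), there are $\phi_i\in N$ with
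$$\chi(\phi_i)=[a_i],\qquad\sum m_i\phi_i\in I^{r+1}(\Gamma).\tag{6}$$
Conversely, Theorem A(2), followed by composition with $q$, turns each element of $\mathbb Z[N]\cap I^{r+1}(\Gamma)$ into an $r$-null ensemble on $X$.

By Lemma 2.3(a), the image of the $r$-null ensembles in the group ring of $[X,Y]$ is therefore
$$\chi\big(\mathbb Z[N]\cap I^{r+1}(\Gamma)\big)=\chi\big(J_{r+1}(N_\bullet)\big)=J_{r+1}(C_\bullet).$$
This proves $\operatorname{ord}f=\deg_Cf$.

Suppose that $\alpha^{-1}\beta\in C_{r+1}$. Choose preimages $\phi,\psi\in N$ of $\alpha,\beta$ with $\phi^{-1}\psi\in N_{r+1}$. Then $\psi-\phi\in I^{r+1}(\Gamma)$, so $\alpha\sim_r\beta$ by Theorem A.

Conversely, suppose that $\alpha\sim_r\beta$. By (6), there is a congruence $\psi\equiv\sum m_i\phi_i$ modulo $I^{r+1}(\Gamma)$ with $\chi(\psi)=\beta$ and all $\chi(\phi_i)=\alpha$. Then
$$\phi_1^{-1}\psi\in\mathbb Z[\ker\chi]+I^{r+1}(\Gamma).$$
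Lemma 2.3(b), applied to the subgroup $\ker\chi$, gives $\phi_1^{-1}\psi\in(\ker\chi)N_{r+1}$. Hence $\alpha^{-1}\beta\in C_{r+1}$. ∎

**Remark 5.1 (the conventions of [1]).** In [1], maps are unpointed and $X$ may be disconnected. The proof of Lemma 3.1 does not use base points, and $|W|$ is connected. So $a$ can be deformed to factor through the wedge $X^\vee$ of the components of $X$. Hence the order of an invariant of free homotopy classes equals the order of its pullback to $[X^\vee,Y]$. In the stable case the two homotopy sets coincide.

The filtration in [1] is defined using a model of $\Sigma Y$ instead of a model of $Y$. A homomorphism has degree at most $r$ exactly when it kills the $(r+1)$st term of the filtration. Comparing [1, (1.1)] with Theorem B on quotient homomorphisms therefore shows that the two filtrations coincide in the stable case. This identification is our only use of the main theorem of [1].

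**Remark 5.2 (sharpness).** The bound $2n-1$ in (iii) cannot be replaced by $2n$. By Lemma 3.1, a 1-null ensemble satisfies $\sum m_ia_i^*=0$ in cohomology. On $[\mathbb{CP}^2,\mathbb{CP}^\infty]=\mathbb Z$, the induced map on $H^4$ gives the invariant $k\mapsto k^2$, which therefore has order 1. It is not affine, so its degree is at least 2 for every filtration.

**Corollary 5.3.** *For every connected $Y$ and every $m\ge1$, the order of a nonzero homomorphism $f\colon\pi_mY\to U$ is $\sup\{s:f(C_s)\ne0\}$. If $Y$ is $(n-1)$-connected and $m\ge n\ge2$, this order is at most $2^{m-n}$.*

*Proof.* The first assertion follows from Theorem B(i). Curtis's theorem [11] states that if a free simplicial group $G$ is $k$-connected, $k\ge0$, then $\gamma_sG$ is $\lceil k+\log_2s\rceil$-connected. Taking $k=n-2$ gives $C_s=0$ for $s>2^{m-n}$. ∎

## 6. The lifting conjecture

### 6.1. Proof of Theorem C(1)

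A class in $C_{r+1}$ is represented by a homomorphism $\phi\colon H\to\gamma_{r+1}G$. Then $\phi\in\gamma_{r+1}\Gamma$, so $\phi-1\in I^{r+1}(\Gamma)$. Apply Theorem A. ∎

### 6.2. Proof of Theorem C(2)

Let $X'$ be a finite suspension, with maps $i\colon X\to X'$ and $j\colon X'\to X$ such that $ji\simeq\mathrm{id}$. If $a$ is $r$-similar to the constant map, then so is $aj$. By Theorem B, $aj$ lifts up to homotopy to $|\overline W\gamma_{r+1}G|$. Hence so does $a\simeq aji$.

Now let $X$ be arbitrary. The case $r=0$ is trivial, so let $r\in\{1,2\}$ and let $\alpha$ be $r$-similar to the constant map. With $K$ as in (5), put
$$\Lambda=B_K,\qquad I^s=I^s(\Lambda),\qquad\mathcal G=\{g\in E(K):g(v_0)=1\}.$$
Let $*\in\Lambda$ denote the identity element, which is the constant map.

The action of $\mathcal G$ on $B(K)$ preserves homotopy classes. Since $p$ is a Kan fibration, every null-homotopic map has the form $g\cdot*$ with $g\in\mathcal G$. By Theorem A(1) and (5), there are a representative $u\in B(K)$ of $\alpha$ and an ensemble $\beta\in\mathbb Z[\mathcal G]$ of mass 1 such that
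$$u\equiv\beta\cdot*\pmod{I^{r+1}}.$$
It suffices to move $u$ into $\gamma_{r+1}\Lambda$ by an element of $\mathcal G$, because the resulting map takes values in $B\gamma_{r+1}G$.

By (3), the action has the form $g\cdot v=g'v(g'')^{-1}$ for two homomorphisms $g\mapsto g'$ and $g\mapsto g''$ from $\mathcal G$ to $\Lambda$. Consequently
$$(g-1)\cdot I^s\subset I^{s+1}.\tag{7}$$
Choose $g\in\mathcal G$ with $\beta\equiv g$ modulo $I^2(\mathcal G)$, and replace $u,\beta$ by $g^{-1}\cdot u,\ g^{-1}\beta$. Now $\beta-1\in I^2(\mathcal G)$. By (7), $u-*\in I^2$, so $u\in\gamma_2\Lambda$. This settles $r=1$.

Let $r=2$. Define a homomorphism $\delta\colon\mathcal G\to\Lambda_{\rm ab}$ by $\delta g=g'(g'')^{-1}$. By (7), there is an additive map
$$\mu\colon\mathcal G_{\rm ab}\otimes\mathcal G_{\rm ab}\to I^2/I^3,\qquad g\otimes h\mapsto(g-1)(h-1)\cdot* .$$
Since $\beta-1\in I^2(\mathcal G)$, the class of $u-*$ is $\mu(\tau)$ for some $\tau$.

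The projection $I^2/I^3\to\operatorname{Sym}^2\Lambda_{\rm ab}$ induced by abelianization kills this class, because $u\in\gamma_2\Lambda$. It sends $\mu(g\otimes h)$ to $\delta g\,\delta h$. The map $\operatorname{Sym}^2(\operatorname{im}\delta)\to\operatorname{Sym}^2\Lambda_{\rm ab}$ is injective, since $\operatorname{im}\delta$ is a subgroup of a free abelian group. So $\tau$ is a linear combination of tensors of two kinds:
$$g\otimes k\quad(\delta k=0),\qquad\qquad g\otimes h-h\otimes g .$$

If $\delta k=0$, then $(k-1)\cdot*\in I^2$. By (7), $\mu(g\otimes k)=0$, and $k\mapsto(k-1)\cdot*$ is a homomorphism $\ker\delta\to I^2/I^3$. Also, $\mu(g\otimes h-h\otimes g)$ is the class of $([g,h]-1)\cdot*$, and $[g,h]\in\ker\delta$.

It follows that $u-*\equiv(k-1)\cdot*$ modulo $I^3$ for some $k\in\ker\delta$. Then $k^{-1}\cdot u-*\in I^3$, so $k^{-1}\cdot u\in\gamma_3\Lambda$. ∎

### 6.3. Proof of Theorem C(3)

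We write $[x,y]=x^{-1}y^{-1}xy$ and $x^y=y^{-1}xy$. Longer commutators are left-normed. Fix $s\ge2$.

**The target.** Let $F$ be free on $x_1,\dots,x_{2s}$, and put
$$c_1=[x_1,\dots,x_s],\qquad c_2=[x_{s+1},\dots,x_{2s}],\qquad z=[c_1,c_2].$$
Take as relators $c_1^2$, $c_2^2$ and all commutators $[x_{i_1},\dots,x_{i_{2s+1}}]$. Their normal closure $\mathcal R$ satisfies
$$\gamma_{2s+1}F\subset\mathcal R\subset\gamma_sF.$$

We have $z\notin\mathcal R$. To see this, send $x_i$ to the unitriangular matrix $1+e_{i,i+1}$ of size $2s+1$ over $\mathbb F_2$. Then $c_1\mapsto1+e_{1,s+1}$ and $c_2\mapsto1+e_{s+1,2s+1}$. All the relators go to 1, while $z\mapsto1+e_{1,2s+1}$.

Let $Y$ be the 2-complex of this presentation. By [14], it has a model $G$ with $G_0=F$ and one cell $v\in G_1$ for each relator, where $d_0v$ is the relator and $d_1v=1$. Let $v_1,v_2$ be the cells for $c_1^2,c_2^2$. Write $\bar y\in G_1$ for the degeneracy of $y\in F$.

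Put $N=\ker(d_1\colon G_1\to F)$. Then $G_1=N\rtimes\bar F$ and $d_0N=\mathcal R$. For a semidirect product one has $N\cap\gamma_kG_1=[N,G_1,\dots,G_1]$, with $k-1$ copies of $G_1$. Hence the normal subgroup
$$P_k:=d_0(N\cap\gamma_kG_1)=[\mathcal R,F,\dots,F]$$
satisfies
$$\gamma_{2s+k}F\subset P_k\subset\gamma_{s+k-1}F.\tag{8}$$

**The source.** Let $X$ be the 2-complex of the presentation
$$\langle\xi_1,\xi_2,\zeta\mid[\xi_1,\xi_2]\zeta^4\rangle,$$
with the analogous model $H$. Then $\Gamma=F^3\times G_1$ and
$$\operatorname{Hom}(H,G)=\{(y_1,y_2,y_3;w):w\in N,\ d_0w=[y_1,y_2]y_3^4\}.$$

**The map.** The commutator identities give
$$[c_1^2,c_2^2]=z^{c_1}z^{c_2c_1}z\,z^{c_2}\equiv z^4[z,c_1^2][z,c_2^2]\pmod{\gamma_{4s}F}.$$
The group $P_{2s}$ contains $\gamma_{4s}F$ by (8). It also contains $[z,c_i^2]=d_0[\bar z,v_i]$. Thus $[c_1^2,c_2^2]\equiv z^4$ modulo $P_{2s}$.

The element $w_0=[\bar c_1^{\,2},v_2]\in N$ has $d_0w_0=[c_1^2,c_2^2]$. So there is $w\in N$ with
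$$w\equiv w_0\pmod{\gamma_{2s}G_1},\qquad d_0w=z^4.$$
Our map is the one represented by
$$\phi=(1,1,z;w)\in\operatorname{Hom}(H,G).$$

**It is $(2s-1)$-similar to the constant map.** For $i,j\in\{0,1\}$ put
$$\psi_{ij}=\big(c_1^{2i},\,c_2^{2j},\,1;\,[\bar c_1^{\,2i},v_2^{\,j}]\big)\in\operatorname{Hom}(H,G).$$
Consider the free simplicial group with cells $\eta_1,\eta_2$ in degree 0 and $\nu_1,\nu_2$ in degree 1, where $d_0\nu_k=\eta_k$ and $d_1\nu_k=1$. It is Milnor's construction on a wedge of two intervals, so it is contractible. Each $\psi_{ij}$ factors through it, as $(\eta_1^i,\eta_2^j,1;[\bar\eta_1^{\,i},\nu_2^{\,j}])$ followed by $\eta_k\mapsto c_k^2$, $\nu_k\mapsto v_k$. So every $\psi_{ij}$ is null-homotopic.

The elements $\phi$ and $\psi_{ij}$ all lie in $\gamma_s\Gamma$, and
$$\phi\equiv(1,1,1;w_0)=\psi_{11}\psi_{10}^{-1}\psi_{01}^{-1}\pmod{\gamma_{2s}\Gamma}.$$
The map $g\mapsto g-1$ is a homomorphism $\gamma_s\Gamma\to I^s(\Gamma)/I^{2s}(\Gamma)$ that kills $\gamma_{2s}\Gamma$. Since $\psi_{00}=1$, we obtain
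$$\phi\equiv\psi_{11}-\psi_{10}-\psi_{01}+2\psi_{00}\pmod{I^{2s}(\Gamma)}.$$
By Theorem A, $[\phi]$ is $(2s-1)$-similar to the constant map.

**It does not lie in $C_{s+2}$.** Suppose that $[\phi]$ is represented by a homomorphism $(y_1,y_2,y_3;w')$ with values in $\gamma_{s+2}G$. Comparing the induced maps to $\pi_1Y=F/\mathcal R$ gives $y_3\equiv z$ modulo $\mathcal R$.

By (8),
$$[y_1,y_2]y_3^4=d_0w'\in P_{s+2}\subset\gamma_{2s+1}F.$$
Also $[y_1,y_2]\in\gamma_{2s+4}F$. Hence $y_3^4\in\gamma_{2s+1}F$. The group $F/\gamma_{2s+1}F$ is torsion-free, so $y_3\in\gamma_{2s+1}F\subset\mathcal R$. This gives $z\in\mathcal R$, a contradiction. ∎

### 6.4. Compositions

**Corollary 6.1.** *Let $Z$ be a connected complex, let $p,q\ge1$, and let $b\in C_q(Y,Z)$. If $\alpha\sim_{p-1}\alpha'$ in $[X,Y]$, then $b\alpha\sim_{pq-1}b\alpha'$. For every invariant $h$ on $[X,Z]$,*
$$q\cdot\operatorname{ord}(h\circ b_*)\le\operatorname{ord}h .$$

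*Proof.* Represent $b$ by a homomorphism $G\to\gamma_qG'$, where $G'$ is a model of $Z$. It induces a homomorphism $\Gamma\to\gamma_q\Gamma'$, where $\Gamma'=\prod_jG'_{n_j}$. This sends $I(\Gamma)$ into $I^q(\Gamma')$, and hence $I^p(\Gamma)$ into $I^{pq}(\Gamma')$. Theorem A gives the first assertion. It also shows, for every $p$, that $\operatorname{ord}h<pq$ implies $\operatorname{ord}(h\circ b_*)<p$. This gives the second assertion. ∎

For finite $Y$, Podkorytov [9] proved these conclusions when $b$ is strongly $(q-1)$-similar to the constant map, and conjectured that ordinary $(q-1)$-similarity suffices. Corollary 6.1 and Theorem C(2) prove that conjecture for connected spaces when $Y$ is a suspension or $q\le3$.

## References

1. S. S. Podkorytov, *The order of a homotopy invariant in the stable case*, Sb. Math. 202:8 (2011), 1183–1206. Numbering follows arXiv:0908.4501.
2. S. S. Podkorytov, *Mappings of the sphere to a simply connected space*, J. Math. Sci. 140:4 (2007), 589–610.
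3. S. S. Podkorytov, *On homotopy invariants of maps to the circle*, J. Math. Sci. 175:5 (2011), 609–619.
4. S. S. Podkorytov, *On homotopy invariants of finite degree*, Zap. Nauchn. Sem. POMI 415 (2013), 109–136; arXiv:1209.1952.
5. S. S. Podkorytov, *Straight homotopy invariants*, arXiv:1405.0396.
6. S. S. Podkorytov, *Homotopy similarity of maps*, arXiv:2308.00859.
7. S. S. Podkorytov, *Homotopy similarity of maps. Maps of the circle*, arXiv:2406.02526.
8. S. S. Podkorytov, *Homotopy similarity of maps. Strong similarity*, arXiv:2512.16500.
9. S. S. Podkorytov, *Homotopy similarity of maps. Compositions*, arXiv:2602.10306.
10. G. Arone, *Polynomial functors from free groups to a stable infinity-category*, arXiv:2504.04114.
11. E. B. Curtis, *Some relations between homotopy and homology*, Ann. of Math. 82 (1965), 386–413.
12. A. Djament, T. Pirashvili, C. Vespa, *Cohomologie des foncteurs polynomiaux sur les groupes libres*, arXiv:1409.0629.
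13. P. G. Goerss, J. F. Jardine, *Simplicial Homotopy Theory*, Birkhäuser, 1999.
14. D. M. Kan, *A relation between CW-complexes and free c.s.s. groups*, Amer. J. Math. 81 (1959), 512–528.
15. J. P. May, *Simplicial Objects in Algebraic Topology*, Van Nostrand, 1967.
16. I. B. S. Passi, *Group Rings and Their Augmentation Ideals*, Lecture Notes in Math. 715, Springer, 1979.
17. S. Thomas, *The functors $\overline W$ and $\mathrm{Diag}\circ\mathrm{Nerve}$ are simplicially homotopy equivalent*, J. Homotopy Relat. Struct. 3 (2008), 359–378.
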